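\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the Eyral--Oka equisingularity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eyral and Oka proved that the canonical toric stratification attached to a Newton-admissible family of (possibly non-isolated) hypersurface singularities is Whitney $(b)$-regular and satisfies Thom's $a_f$ condition. We give a short, self-contained proof of both statements. It lifts a tangent vector from one arc to another by solving a single linear system, whose limit matrix is block triangular. The only tools are the curve selection lemma and Cramer's rule.
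\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $f(t,\bz)=f^1(t,\bz)\cdots f^{k_0}(t,\bz)$ be a product of non-constant polynomials on $\C\times\C^n$, each vanishing on the $t$-axis. We regard its zero set $V(f)$ as the family of the hypersurfaces $V(f_t)\subseteq\C^n$, where $f_t:=f(t,\cdot)$. This family is called \emph{Whitney equisingular} when, near the origin, $V(f)$ has a Whitney $(b)$-regular stratification with the $t$-axis among its strata. (As in \cite{EO,GWPL}, the frontier condition is not part of the definition.) Our subject is a theorem of Eyral and Oka that deduces this property from conditions on the Newton polyhedra and the face functions of the factors.

The theorem goes back to an observation of Brian\c con \cite{B}: a family of isolated singularities that are non-degenerate in Kouchnirenko's sense \cite{K} and share one Newton boundary is Whitney equisingular. Oka \cite{O90,O97} studied the corresponding stratifications for non-degenerate complete intersections. When the singularities are not isolated, the non-compact faces of the Newton polyhedron also matter. Eyral and Oka \cite{EO17} controlled them by a uniform version of the ``local tameness'' of \cite{O15}, and so settled the case of one factor. That case has been extended to mixed polynomials \cite{EOmixed} and, by Dalbelo and Santos \cite{DS}, to functions on toric varieties.

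Products are usually degenerate, and they are the subject of \cite{EO}. The family is called ``Newton-admissible'' there if the Newton boundaries of the factors are constant and every set of factors defines a non-degenerate, uniformly locally tame complete intersection. The main theorem \cite[Theorem 3.3]{EO} asserts that the partition of $V(f)$ according to which coordinates and which factors vanish is then $(b)$-regular. This partition also satisfies Thom's $a_f$ condition \cite[Theorem 4.1]{EO}. We prove both statements again, under the same hypotheses (Theorems \ref{mt} and \ref{mt2}).

The only earlier proof that we know in this generality is that of \cite{EO}.\footnote{A recent preprint of Inaba \cite{I} also concerns stratifications of non-degenerate locally tame complete intersections. Its text was not available to us, so we make no comparison with it.} It computes the limit of the tangent spaces of a stratum along an arc. The normalized differentials of the equations may become dependent in the limit. They are therefore replaced, by induction, with combinations of maximal order, and the resulting limit forms are evaluated on the limit secant, case by case.

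We avoid computing the limit of the tangent spaces. Let $\rho$ be an arc in the larger stratum and $\sigma$ an arc in the smaller one, with $\rho-\sigma$ of order $m\geq1$ in the parameter $s$. Then
\begin{equation*}
\rho-\sigma=\frac{s}{m}\,(\dot\rho-\dot\sigma)+O(s^{m+1}),
\end{equation*}
and $\dot\rho$ is already tangent to the larger stratum. So it is enough to make $\dot\sigma$ tangent to it by a correction of size $O(s^m)$. This is a linear system. After its rows and columns are rescaled, its right-hand side is bounded and its matrix tends to a block triangular matrix. One diagonal block has full rank by non-degeneracy and the other by local tameness, so Cramer's rule gives the correction. The same system yields the $a_f$ condition in a few lines.

Several ingredients are classical. The estimate on the correction is an arc version of the condition $(w)$ of Kuo and Verdier \cite{Ku,V}, and differentiating the secant is the known way to pass from $(w)$ to $(b)$; see also \cite{L}. Testing Whitney regularity by solving linear equations along curves belongs to the integral closure methods of Teissier \cite{T} and Gaffney \cite{G}. For the control of monomials by the derivatives $z_i\,\partial f/\partial z_i$ under non-degeneracy, see \cite{K,DG,S}. The two preparatory Lemmas \ref{face} and \ref{smooth} are standard arc computations, as in \cite{O97,EO17,EO}, and we include their proofs. What we add is the rescaled system of Lemma \ref{lift}, which treats all factors and all pairs of strata at once and replaces the construction of limit forms in \cite[\S\S 6--7]{EO}.

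\section{Non-degeneracy and local tameness}\label{sect-def}

For $I\subseteq\{1,\ldots,n\}$, put
\begin{equation*}
\C^I:=\{\bz\in\C^n\mid z_i=0\text{ for }i\notin I\},\qquad
\C^{*I}:=\{\bz\in\C^I\mid z_i\neq0\text{ for }i\in I\},
\end{equation*}
and write $\C^{*n}$ for $\C^{*\{1,\ldots,n\}}$. Let $g=\sum_\alpha c_\alpha\bz^\alpha$ be a non-zero polynomial with $g(\mathbf{0})=0$. Its \emph{Newton polyhedron} is the convex hull of the sets $\alpha+\mathbb{R}_{\geq0}^n$ with $c_\alpha\neq0$. The compact faces of this polyhedron make up the \emph{Newton boundary} $\Gamma(g)$. A \emph{weight vector} is a non-zero element $\bw$ of $\mathbb{Z}_{\geq0}^n$. We set
\begin{equation*}
I(\bw):=\{i\mid w_i=0\},\quad
d(\bw;g):=\min_{c_\alpha\neq0}\langle\bw,\alpha\rangle,\quad
g_\bw:=\sum_{\langle\bw,\alpha\rangle=d(\bw;g)}c_\alpha\bz^\alpha,
\end{equation*}
and call $g_\bw$ the \emph{face function}. The minimum $d(\bw;g)$ is attained at a vertex of the polyhedron, so it is determined by $\bw$ and $\Gamma(g)$.

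Now take finitely many such polynomials $g^k$, $k\in A$. Given a weight vector $\bw$ and a common zero $\ba\in\C^{*n}$ of the face functions $g^k_\bw$, consider the condition
\begin{equation}\label{rank}
\bigg(\frac{\partial g^k_\bw}{\partial z_i}(\ba)\bigg)_{k\in A,\ i\notin I(\bw)}
\quad\text{has linearly independent rows.}
\end{equation}
It says that the $g^k_\bw$ cut out a reduced non-singular complete intersection at $\ba$ in the slice where the coordinates $z_i$, $i\in I(\bw)$, are fixed. The definitions of \cite[\S2]{EO} thus read as follows.

\begin{definition}
The polynomials $g^k$, $k\in A$, define a \emph{non-degenerate} complete intersection if \eqref{rank} holds whenever $I(\bw)=\emptyset$. They define a \emph{locally tame} complete intersection, with \emph{radius of local tameness} $R>0$, if \eqref{rank} holds whenever $I(\bw)\neq\emptyset$, all the $g^k$ vanish identically on $\C^{I(\bw)}$, and $\sum_{i\in I(\bw)}|a_i|^2<R$.
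\end{definition}

\section{Whitney equisingularity}\label{sect-we}

For $k\in K_0:=\{1,\ldots,k_0\}$, let $f^k(t,\bz)=\sum_\alpha c^k_\alpha(t)\,\bz^\alpha$ be a non-constant polynomial with $f^k(t,\mathbf{0})\equiv0$. We write $f:=f^1\cdots f^{k_0}$ and $f^k_t:=f^k(t,\cdot)$.

\begin{definition}[{\cite[Definition 3.2]{EO}}]\label{adm}
The family $\{f_t\}_t$ is \emph{Newton-admissible} if there are an open disc $D\subseteq\C$ centred at $0$ and a number $R>0$ such that, for all $t\in D$:
\begin{enumerate}
\item $\Gamma(f^k_t)=\Gamma(f^k_0)$ for every $k\in K_0$;
\item for every non-empty $A\subseteq K_0$, the polynomials $f^k_t$, $k\in A$, define a non-degenerate, locally tame complete intersection with radius of local tameness $R$.
\end{enumerate}
\end{definition}

For $I\subseteq\{1,\ldots,n\}$ and $K\subseteq K_0$, put
\begin{equation*}
S^I(K):=\{p\in\C\times\C^{*I}\mid f^k(p)=0\text{ if and only if }k\in K\}.
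\end{equation*}
These Zariski locally closed sets partition $\C\times\C^n$. The non-empty ones with $K\neq\emptyset$ form the \emph{canonical toric stratification} $\mathcal{S}$ of $V(f)$. One of them, $S^\emptyset(K_0)$, is the $t$-axis.

Recall that a manifold $X$ is \emph{$(b)$-regular} over a disjoint manifold $Y$ at $p\in Y$ if, whenever $x_\nu\in X$ and $y_\nu\in Y$ tend to $p$, the spaces $T_{x_\nu}X$ tend to $T$, and $(x_\nu-y_\nu)/\|x_\nu-y_\nu\|$ tends to $\ell$, we have $\ell\in T$. A stratification is $(b)$-regular if this holds for all pairs of distinct strata and all $p$.

\begin{theorem}[Eyral--Oka]\label{mt}
Let $\{f_t\}_t$ be Newton-admissible. In a sufficiently small open ball $U$ centred at the origin of $\C\times\C^n$, the non-empty sets $S^I(K)\cap U$ are complex manifolds and form a Whitney $(b)$-regular stratification of $U$. Hence $\mathcal{S}$ is $(b)$-regular near the origin, and $\{V(f_t)\}_t$ is Whitney equisingular.
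\end{theorem}

The proof is given in Section \ref{proof-mt}.

\section{Thom's $a_f$ condition}\label{sect-af}

A polynomial has finitely many critical values, so we may take $U$ so small that $df$ has no zero in $U\setminus V(f)$. The stratification $\mathcal{S}$ satisfies \emph{Thom's $a_f$ condition} in $U$ if, whenever points $x_\nu\in U\setminus V(f)$ tend to a point $p\in U$ of a stratum $S\in\mathcal{S}$ and $\ker df(x_\nu)$ tends to $T$, we have $T_pS\subseteq T$.

\begin{theorem}[Eyral--Oka]\label{mt2}
For a Newton-admissible family, $\mathcal{S}$ satisfies Thom's $a_f$ condition in $U$.
\end{theorem}

In \cite{EO} this is deduced from Theorem \ref{mt} by a theorem of Parusi\'nski \cite{P} and Brian\c con--Maisonobe--Merle \cite{BMM}, and a direct argument with several cases is outlined as well. The proof in Section \ref{proof-mt2} uses neither.

\begin{remark}
At a point $(t,\bz)\in U\setminus V(f)$ where $\bz$ is critical for $f_t$, we have $\ker df=\{0\}\times\C^n$, which does not contain the $t$-axis. By Theorem \ref{mt2}, such points cannot accumulate at the origin. This recovers the uniform smoothness of the nearby fibres \cite[Proposition 4.2]{EO}. The applications to topological type and to Milnor fibrations are derived in \cite{EO} from this fact and the two theorems above, and we do not repeat them.
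\end{remark}

\section{Proof of Theorem \ref{mt}}\label{proof-mt}

\subsection{Plan of the proof}

In \S\ref{ss-face} we restate admissibility as a rank condition along an arc. In \S\ref{ss-smooth} we deduce that the strata are smooth. Tangent vectors are lifted in \S\ref{ss-lift}, and condition $(b)$ follows in \S\ref{ss-concl}.

An \emph{arc} is a real analytic map germ $s\mapsto\rho(s)$ at $0\in\mathbb{R}$, considered for small $s\geq0$. A dot denotes $d/ds$, and all limits and orders refer to $s\to0^+$. We use the curve selection lemma in the following form \cite[\S3]{M}, \cite[Proposition 8.1.13]{BCR}: \emph{if $p$ lies in the closure of a semialgebraic set $Z$, then there is an arc $\rho$ with $\rho(0)=p$ and $\rho(s)\in Z$ for $s>0$.} We abbreviate $\partial/\partial t$ and $\partial/\partial z_i$ to $\partial_t$ and $\partial_i$.

\subsection{Admissibility along an arc}\label{ss-face}

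Let $\rho(s)=(t(s),\bz(s))$ be an arc with $\rho(0)=(\tau,\bq)$, where $\tau\in D$ and $\|\bq\|^2<R$. We attach to it
\begin{equation*}
I:=\{i\mid q_i\neq0\},\qquad J:=\{i\mid z_i(s)\not\equiv0\},\qquad
d_k:=\min_{c^k_\alpha\not\equiv0}\ \ord\bz(s)^\alpha .
\end{equation*}
Thus $I\subseteq J$. We have $d_k>0$ exactly when $f^k\equiv0$ on $\C\times\C^I$, and $d_k=\infty$ exactly when $f^k\equiv0$ on $\C\times\C^J$. The operators $\partial_t$ and $z_i\partial_i$ create no new monomials $\bz^\alpha$, and $z_i(0)\neq0$ for $i\in I$. Hence, if $d_k<\infty$,
\begin{equation}\label{size}
f^k,\quad \partial_tf^k,\quad \partial_if^k\ \ (i\in I),\quad z_i\partial_if^k\ \ (i\in J)
\quad\text{are $O(s^{d_k})$ along $\rho$.}
\end{equation}
Finally, put
\begin{equation*}
A:=\{k\in K_0\mid 0<d_k<\infty\text{ and }f^k(\rho(s))=o(s^{d_k})\}.
\end{equation*}

\begin{lemma}\label{face}
The following matrix has linearly independent rows:
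\begin{equation*}
Q:=\Big(\lim_{s\to0}s^{-d_k}z_i(s)\,\partial_if^k(\rho(s))\Big)_{k\in A,\ i\in J\setminus I}.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume $A\neq\emptyset$. For $i\in J$, let $a_is^{w_i}$ be the leading term of $z_i(s)$. For $i\notin J$, put $a_i:=1$ and choose an integer $w_i>\max_{k\in A}d_k$. Then $\ba\in\C^{*n}$, $I(\bw)=I$, and $a_i=q_i$ for $i\in I$.

Let $k\in A$. A monomial $\bz^\alpha$ involving some $z_i$ with $i\notin J$ vanishes along $\rho$ and has weight $\langle\bw,\alpha\rangle>d_k$. Any other monomial has leading term $\ba^\alpha s^{\langle\bw,\alpha\rangle}$ along $\rho$. So $d(\bw;f^k_t)=d_k$ for generic $t$, and therefore also for $t=\tau$, because the Newton boundary is constant on $D$. It follows that the face function $f^k_{\tau,\bw}$ of $f^k_\tau$ involves only the variables $z_i$ with $i\in J$, and that
\begin{equation*}
s^{-d_k}f^k(\rho(s))\to f^k_{\tau,\bw}(\ba),\qquad
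s^{-d_k}z_i(s)\,\partial_if^k(\rho(s))\to a_i\,\partial_if^k_{\tau,\bw}(\ba).
\end{equation*}
By the definition of $A$, the first limit is zero and $f^k_\tau\equiv0$ on $\C^I$. Hence the matrix $(\partial_if^k_{\tau,\bw}(\ba))_{k\in A,\,i\notin I}$ has independent rows, by non-degeneracy if $I=\emptyset$ and by local tameness otherwise. Its columns with $i\notin J$ are zero. Deleting them and multiplying the others by $a_i\neq0$ gives $Q$.
\end{proof}

\subsection{Smoothness of the strata}\label{ss-smooth}

For a point $p\in S^J(L)$, let $P(p)$ be the matrix $(\partial_if^k(p))$ whose rows are indexed by the $k\in L$ with $f^k\not\equiv0$ on $\C\times\C^J$, and whose columns are indexed by $i\in J$. The next lemma is due to Oka \cite[Chap.~V, Lemma (2.8.2)]{O97}.

\begin{lemma}\label{smooth}
There is an open ball $U\subseteq D\times\{\|\bz\|^2<R\}$ centred at the origin such that $P(p)$ has linearly independent rows for every $p\in U$.
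\end{lemma}

\begin{proof}
Suppose not. As there are finitely many pairs $(J,L)$, curve selection gives an arc $\rho$ starting at the origin such that, for $s>0$, the point $\rho(s)$ lies in a fixed $S^J(L)$ and $P(\rho(s))$ has dependent rows. For this arc $I=\emptyset$, so all $d_k$ are positive, and every row index of $P(\rho(s))$ belongs to $A$. Multiply row $k$ by $s^{-d_k}$ and column $i$ by $z_i(s)$. The rows remain dependent and tend to the corresponding rows of $Q$, which contradicts Lemma \ref{face}.
\end{proof}

From now on we work in $U$. The set $S^J(L)$ is open in the common zero set in $\C\times\C^J$ of the $f^k$, $k\in L$, and the equations that vanish identically on $\C\times\C^J$ impose no condition. By Lemma \ref{smooth}, $S^J(L)$ is therefore a complex manifold, and
\begin{equation}\label{tangent}
T_pS^J(L)=\{\bv\in\C\times\C^J\mid df^k(p)\,\bv=0\text{ for all }k\in L\}.
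\end{equation}

\subsection{Lifting tangent vectors}\label{ss-lift}

\begin{lemma}\label{lift}
Let $\rho$ and $\sigma$ be distinct arcs starting at a point $p\in S^I(K)\cap U$, with $\rho(s)\in\C\times\C^{*J}$ and $\sigma(s)\in S^I(K)$ for $s>0$. Let $m\geq1$ be the order of $\rho-\sigma$. For any bounded family of vectors $\bv(s)\in T_{\sigma(s)}S^I(K)$, there are vectors $\tilde\bv(s)\in\C\times\C^J$, defined for small $s>0$, such that
\begin{equation*}
\tilde\bv(s)=\bv(s)+O(s^m)
\quad\text{and}\quad
df^k(\rho(s))\,\tilde\bv(s)=O\big(|f^k(\rho(s))|\big)\ \text{ for all }k\in K_0.
\end{equation*}
In particular, $df^k(\rho(s))\,\tilde\bv(s)=0$ if $f^k$ vanishes along $\rho$.
\end{lemma}

\begin{proof}
Let $d_k$, $A$ and $Q$ be attached to $\rho$ as in \S\ref{ss-face}. Let $B:=\{k\in K\mid d_k=0\}$, which is the set of row indices of $P(p)$. Define
\begin{equation*}
\lambda_i(s):=\begin{cases}s^m&\text{if }i\in I,\\ z_i(s)&\text{if }i\in J\setminus I,\end{cases}
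\qquad\qquad
e_k:=\begin{cases}m&\text{if }k\in B,\\ d_k&\text{if }k\in A.\end{cases}
\end{equation*}
Each $\lambda_i$ is $O(s^m)$, since for $i\notin I$ the function $z_i(s)$ is a component of $\rho-\sigma$. We look for $\tilde\bv=\bv-\bu$, where $\bu\in\{0\}\times\C^J$ has components $u_i=\lambda_ix_i$, $i\in J$. The equations $df^k(\rho)\,\tilde\bv=0$ for $k\in B\cup A$ can be written as
\begin{equation}\label{system}
\sum_{i\in J}s^{-e_k}\lambda_i\,\partial_if^k(\rho)\;x_i=s^{-e_k}\,df^k(\rho)\,\bv
\qquad(k\in B\cup A).
\end{equation}

The right-hand side is bounded. For $k\in B$, this is because $df^k(\sigma)\,\bv=0$ and $df^k(\rho)-df^k(\sigma)=O(s^m)$. For $k\in A$, it follows from \eqref{size}, since $\bv\in\C\times\C^I$.

Group the rows as $B$, $A$ and the columns as $I$, $J\setminus I$. The matrix of \eqref{system} and its limit are then
\begin{equation*}
\begin{pmatrix}
\partial_if^k(\rho) & s^{-m}z_i\,\partial_if^k(\rho)\\[3pt]
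s^{m-d_k}\,\partial_if^k(\rho) & s^{-d_k}z_i\,\partial_if^k(\rho)
\end{pmatrix}
\ \longrightarrow\
\begin{pmatrix}P(p)&*\\[3pt] 0&Q\end{pmatrix}.
\end{equation*}
Indeed, the upper right block converges because $s^{-m}z_i(s)$ is analytic for $i\notin I$, and the lower left block is $O(s^m)$ by \eqref{size}. By Lemmas \ref{face} and \ref{smooth}, the limit matrix has independent rows. Choose $|B|+|A|$ columns on which it is invertible, and set the other unknowns equal to zero. Cramer's rule gives a bounded solution $(x_i(s))_{i\in J}$ of \eqref{system}. Hence $\bu=O(s^m)$.

It remains to check the indices $k\notin B\cup A$. If $d_k=\infty$, then $f^k\equiv0$ on $\C\times\C^J$, so $df^k(\rho)\,\tilde\bv=0$. If $d_k<\infty$, then $f^k(\rho)$ has order exactly $d_k$ by the definitions of $A$ and $B$, while $df^k(\rho)\,\bv$ and $df^k(\rho)\,\bu$ are $O(s^{d_k})$ by \eqref{size}.
\end{proof}

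\subsection{Conclusion}\label{ss-concl}

Suppose that a stratum $X=S^J(L)$ is not $(b)$-regular over another stratum $Y=S^I(K)$ at a point $p\in Y\cap U$. Then, for some $\varepsilon>0$, the point $(p,p)$ lies in the closure of the semialgebraic set
\begin{equation*}
Z:=\{(x,y)\in (X\cap U)\times(Y\cap U)\mid\dist(x-y,T_xX)\geq\varepsilon\|x-y\|\}.
\end{equation*}
Select an arc $(\rho,\sigma)$ that starts at $(p,p)$ and lies in $Z$ for $s>0$. Since $X\cap Y=\emptyset$, the order $m$ of $\rho-\sigma$ is finite. Apply Lemma \ref{lift} to $\bv=\dot\sigma$. The $f^k$ with $k\in L$ vanish along $\rho$, so by \eqref{tangent} we obtain $\tilde\bv(s)\in T_{\rho(s)}X$ with $\tilde\bv=\dot\sigma+O(s^m)$. Comparing leading terms, we have
\begin{equation*}
\rho-\sigma=\frac{s}{m}\,(\dot\rho-\dot\sigma)+O(s^{m+1})
=\frac{s}{m}\,(\dot\rho-\tilde\bv)+O(s^{m+1}).
\end{equation*}
Both $\dot\rho$ and $\tilde\bv$ lie in $T_\rho X$. Thus $\dist(\rho-\sigma,T_\rho X)=O(s^{m+1})=o(\|\rho-\sigma\|)$, contrary to the definition of $Z$. This proves Theorem \ref{mt}.\qed

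\section{Proof of Theorem \ref{mt2}}\label{proof-mt2}

Suppose that the $a_f$ condition fails at a point $p\in U$ of a stratum $S\in\mathcal{S}$. By curve selection, there are a vector $\bv\in T_pS$, a number $\varepsilon>0$ and an arc $\rho$ starting at $p$ such that
\begin{equation}\label{notaf}
f(\rho(s))\neq0\quad\text{and}\quad\dist(\bv,\ker df(\rho(s)))\geq\varepsilon
\qquad\text{for }s>0.
\end{equation}
Apply Lemma \ref{lift} to $\rho$, the constant arc $\sigma\equiv p$ and the constant vector $\bv$. We obtain $\tilde\bv(s)\to\bv$. If $N\geq1$ is the order of $f(\rho(s))$, then
\begin{equation*}
\frac{df(\rho)\,\tilde\bv}{f(\rho)}=\sum_{k\in K_0}\frac{df^k(\rho)\,\tilde\bv}{f^k(\rho)}=O(1),
\qquad\text{whereas}\qquad
\frac{df(\rho)\,\dot\rho}{f(\rho)}=\frac{N}{s}+O(1).
\end{equation*}
So the quotient $\mu:=\big(df(\rho)\,\tilde\bv\big)/\big(df(\rho)\,\dot\rho\big)$ is $O(s)$. The vector $\tilde\bv-\mu\dot\rho$ lies in $\ker df(\rho)$ and tends to $\bv$, which contradicts \eqref{notaf}.\qed

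\begin{thebibliography}{99}

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Ergeb. Math. Grenzgeb. (3) \textbf{36}, Springer, Berlin, 1998.

\bibitem{B} J. Brian\c con, \emph{Le th\'eor\`eme de Kouchnirenko}, unpublished lecture notes (as reported in \cite{EO17,EO}).

\bibitem{BMM} J. Brian\c con, Ph. Maisonobe and M. Merle, \emph{Localisation de syst\`emes diff\'erentiels, stratifications de Whitney et condition de Thom}, Invent. Math. \textbf{117} (1994), 531--550.

\bibitem{DS} T. M. Dalbelo and D. da N\'obrega Santos, \emph{Whitney equisingularity for families of hypersurfaces in toric varieties}, arXiv:2510.04177.

\bibitem{DG} J. Damon and T. Gaffney, \emph{Topological triviality of deformations of functions and Newton filtrations}, Invent. Math. \textbf{72} (1983), 335--358.

\bibitem{EO17} C. Eyral and M. Oka, \emph{Non-compact Newton boundary and Whitney equisingularity for non-isolated singularities}, Adv. Math. \textbf{316} (2017), 94--113.

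\bibitem{EOmixed} C. Eyral and M. Oka, \emph{Whitney regularity and Thom condition for families of non-isolated mixed singularities}, arXiv:1607.03741.

\bibitem{EO} C. Eyral and M. Oka, \emph{Geometry of non-degenerate locally tame non-isolated singularities}, arXiv:2005.01416. Published as \emph{Nondegenerate locally tame complete intersection varieties and geometry of nonisolated hypersurface singularities}, J. Algebraic Geom. \textbf{31} (2022), 561--591. Our references are to the arXiv version.

\bibitem{G} T. Gaffney, \emph{Integral closure of modules and Whitney equisingularity}, Invent. Math. \textbf{107} (1992), 301--322.

\bibitem{GWPL} C. G. Gibson, K. Wirthm\"uller, A. A. du Plessis and E. J. N. Looijenga, \emph{Topological stability of smooth mappings}, Lecture Notes in Math. \textbf{552}, Springer, Berlin, 1976.

\bibitem{I} K. Inaba, \emph{Good stratifications of non-degenerate locally tame complete intersection varieties}, arXiv:2610.21446.

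\bibitem{K} A. G. Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. \textbf{32} (1976), 1--31.

\bibitem{Ku} T.-C. Kuo, \emph{The ratio test for analytic Whitney stratifications}, Proceedings of Liverpool Singularities Symposium I, Lecture Notes in Math. \textbf{192}, Springer, Berlin, 1971, 141--149.

\bibitem{L} Ta L\^e Loi, \emph{Verdier and strict Thom stratifications in o-minimal structures}, Illinois J. Math. \textbf{42} (1998), 347--356.

\bibitem{M} J. Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Stud. \textbf{61}, Princeton Univ. Press, Princeton, 1968.

\bibitem{O90} M. Oka, \emph{Canonical stratification of non-degenerate complete intersection varieties}, J. Math. Soc. Japan \textbf{42} (1990), 397--422.

\bibitem{O97} M. Oka, \emph{Non-degenerate complete intersection singularity}, Hermann, Paris, 1997.

\bibitem{O15} M. Oka, \emph{On Milnor fibrations of mixed functions, $a_f$-condition and boundary stability}, Kodai Math. J. \textbf{38} (2015), 581--603.

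\bibitem{P} A. Parusi\'nski, \emph{Limits of tangent spaces to fibres and the $w_f$ condition}, Duke Math. J. \textbf{72} (1993), 99--108.

\bibitem{S} M. J. Saia, \emph{The integral closure of ideals and the Newton filtration}, J. Algebraic Geom. \textbf{5} (1996), 1--11.

\bibitem{T} B. Teissier, \emph{Vari\'et\'es polaires II. Multiplicit\'es polaires, sections planes, et conditions de Whitney}, Algebraic geometry (La R\'abida, 1981), Lecture Notes in Math. \textbf{961}, Springer, Berlin, 1982, 314--491.

\bibitem{V} J.-L. Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. \textbf{36} (1976), 295--312.

\end{thebibliography}

\end{document}
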